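\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fD}{{\mathfrak D}}

\title[The least Salem number of maximal degree]{Automorphisms of K3 surfaces and the least Salem number of maximal degree}
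\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every supersingular K3 surface, in any characteristic $p$ and of any Artin invariant $\sigma$, has an automorphism of Salem degree $22$. Among those acting trivially on the discriminant group (for odd $p$, the symplectic ones), the least entropy is $2\sigma\log p-20\log 2+o(1)$ as $p\to\infty$. We prove the corresponding sharp estimate for all K3 surfaces of even Picard number at least $14$ in characteristic $\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface $X$ over an algebraically closed field of characteristic $p$ is supersingular if its N\'eron-Severi lattice $\NS(X)$ has rank $22$. The determinant of this lattice is then $-p^{2\sigma}$, where $1\le\sigma\le10$ is the Artin invariant. We write $X(p)$ for the surface with $\sigma=1$.

\medskip

For an automorphism $f$ of a K3 surface, let $\lambda(f)$ be the spectral radius of $f^*$ on $\NS(X)$. Its logarithm is the entropy of $f$ (see \cite{ES13}). If $\lambda(f)>1$, it is a Salem number, whose degree is called the Salem degree of $f$. This degree is at most the Picard number. Automorphisms of Salem degree $22$ therefore live only on supersingular surfaces, and they do not lift to characteristic $0$ (\cite{EO15}).

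\medskip

Esnault, Oguiso and Yu \cite{EOY16} proved that $X(p)$ has an automorphism of Salem degree $22$ if $p\ne5,7,13$, the cases $p=2,3$ being due to \cite{BC16} and \cite{EO15}. The three missing primes were dealt with in \cite{Sc16}, \cite{Sh16}, \cite{Br17}. By the work of Shimada \cite{Sh16}, Yu \cite{Yu18} and Brandhorst \cite{Br18}, such an automorphism exists on every supersingular K3 surface with $(p,\sigma)\ne(2,10)$. Brandhorst and Gonz\'alez-Alonso \cite{BG18} realized the smallest Salem number of degree $22$ on a suitably chosen surface in characteristic $5$.

\medskip

We settle the remaining case, and determine how small the entropy can be on a given surface. Call $f$ \emph{stable} if it acts trivially on the discriminant group $\NS(X)^*/\NS(X)$. On a supersingular K3 surface in odd characteristic, this means that $f$ preserves the regular $2$-form (\cite{Ny80}). Let $\lambda(X)$ be the minimum of $\lambda(f)$ over the stable automorphisms whose Salem degree equals the Picard number. Our main result is the following.

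\begin{theorem}\label{thm:main}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ in characteristic $p$.
\begin{itemize}
\item[(1)] $X$ has a stable automorphism of Salem degree $22$, and $\lambda(X)>2^{-20}p^{2\sigma}$.
\item[(2)] As $p\to\infty$, uniformly in $X$,
\[
2^{20}\lambda(X)=\begin{cases}
p^{2\sigma}+(10+o(1))\,p^{9\sigma/5}&\text{if }\sigma\le9,\\
p^{20}+O(p^{91/5})&\text{if }\sigma=10.
\end{cases}
\]
\end{itemize}
\end{theorem}

In particular, the least entropy of a symplectic automorphism of $X(p)$ of Salem degree $22$ is $2\log p-20\log2+o(1)$.

\medskip

The theorem of \cite{EOY16} is deduced there from a criterion for K3 surfaces of any even Picard number, which requires two elliptic fibrations, one of them of maximal Mordell-Weil rank. Theorem~\ref{thm:main} also has a counterpart for other Picard numbers. It makes no assumption on fibrations.

\begin{theorem}\label{thm:general}
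For every $\epsilon>0$ there is a number $D_0$ with the following property. Let $X$ be a K3 surface of Picard number $2d$ over an algebraically closed field of characteristic $\ne2$, with $D=|\det\NS(X)|\ge D_0$. Assume that $2d\ge14$, or that the discriminant group is generated by $2d-4$ elements. Then $X$ has a stable automorphism of Salem degree $2d$, and
\[
4^{1-d}D<\lambda(X)<(1+\epsilon)\,4^{1-d}D .
\]
\end{theorem}

The point of this statement is the estimate. For existence results without a bound on the entropy, see \cite{Yu18}, which builds on \cite{Ni14}.

\medskip

Our asymptotic lower bound also applies to automorphisms acting by $-1$ on the discriminant group. On a general supersingular K3 surface with $p>3$ and $\sigma\ge2$, every automorphism acts there by $\pm1$ (\cite{Ny80}, \cite{Ja19}). For these surfaces, Theorem~\ref{thm:main}(2) therefore describes the minimum over \emph{all} automorphisms of Salem degree $22$. On $X(p)$, non-symplectic automorphisms do much better, but their entropy is still not bounded in $p$.

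\begin{proposition}\label{prop:Xp}
Let $\mu(p)$ be the minimum of $\lambda(f)$ over all automorphisms of $X(p)$ of Salem degree $22$. Then $\mu(p)=O(p^{1/9})$ and $\limsup_{p}\mu(p)=\infty$.
\end{proposition}

The lower bounds are elementary. For the upper bounds we choose the Salem number $\lambda$ first, and realize $\NS(X)$ as a trace form on an ideal of $\Q(\lambda)$. This is the construction of Gross and McMullen \cite{GM02} (see also \cite{BT20}), applied to supersingular surfaces in \cite{BG18}. The difficulty is that multiplication by $\lambda$ need not preserve an ample cone. McMullen \cite{Mc16} removes the obstructing roots by twisting the form. Here the lattice is prescribed, so we vary the ideal class instead, and show that there are more classes than the roots can obstruct. The case $(p,\sigma)=(2,10)$ is separate. It follows the method of \cite{EOY16} and \cite{Yu18}, and uses no Torelli theorem.

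\medskip

Some questions remain. We do not know the true order of growth of $\mu(p)$. Nor do we know whether the hypothesis on the discriminant group in Theorem~\ref{thm:general} is needed for $6\le2d\le12$. We use the Brauer-Siegel theorem, and give no numerical value for $D_0$.

\section{Preliminaries on lattices and K3 surfaces}

\subsection{Lattices}\label{ss:lattices}
For an even lattice $L$ we write $A_L=L^*/L$ for the discriminant group, with its quadratic form, and $l(L)$ for the least number of generators of $A_L$. We use two results from \cite{Ni80}.
\begin{itemize}
\item[(L1)] If $L$ has signature $(n_+,n_-)$, the form on $A_L$ determines $n_+-n_-$ modulo $8$ (Milgram's formula).
\item[(L2)] An indefinite even lattice of rank at least $\max(3,l(L)+2)$ is determined by its signature and its discriminant form (\cite[Cor.~1.13.3]{Ni80}).
\end{itemize}
Let $L$ be hyperbolic, that is, $n_+=1$. A \emph{root} is a vector of square $-2$. The \emph{chambers} are the connected components of the set of $x\in L_\R$ with $(x,x)>0$ that are orthogonal to no root. They are permuted transitively by the group generated by $-1$ and the reflections in the roots. An isometry is called \emph{stable} if it is trivial on $A_L$.

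\subsection{K3 surfaces}\label{ss:k3}
Our K3 surfaces are projective. The lattice $\NS(X)$ is even and hyperbolic, and the ample cone is one of its chambers. If $X$ is supersingular, this lattice depends only on $p$ and $\sigma$. We denote it by $N_{p,\sigma}$. Its discriminant group is $(\Z/p)^{2\sigma}$.

For odd $p$, the discriminant form is the non-split form over $\F_p$, the one for which $(-1)^\sigma\det$ is not a square. For $p=2$, it is the only even hyperbolic lattice of rank $22$ with this discriminant group such that $(x,x)\in\Z$ for all $x$ in the dual lattice. See \cite{Og79}, \cite{RS81}. If $\sigma'\le\sigma$, then $N_{p,\sigma}$ embeds in $N_{p,\sigma'}$ (\cite[Lemma~2.1]{Br18}).

\begin{proposition}\label{prop:torelli}
Let $X$ be a K3 surface in characteristic $p\ne2$, with $p\ge5$ if $X$ is supersingular.
\begin{itemize}
\item[(1)] Every stable isometry of $\NS(X)$ preserving a chamber is conjugate to $f^*$ for some $f\in\Aut(X)$.
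\item[(2)] If $X=X(p)$, the same holds for every isometry that preserves a chamber and has determinant $1$ on the discriminant group.
\item[(3)] If $X$ is not supersingular, then $l(\NS(X))\le22-\operatorname{rank}\NS(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
After conjugation, the isometry preserves the ample cone. In characteristic $0$ we may work over the complex numbers. A stable isometry extends by the identity on the transcendental lattice, and the Torelli theorem gives (1). Part (3) holds because $\NS(X)$ is primitive in a unimodular lattice of rank $22$.

If $p>0$ and $X$ is not supersingular, then $X$ has finite height, by the Tate conjecture \cite{MP15}. By \cite[Thm.~2.1, Cor.~4.2]{LM18} it has a lift to characteristic $0$ with the same N\'eron-Severi lattice, whose automorphisms specialize to $X$ compatibly with their action on this lattice. This reduces (1) and (3) to the previous case.

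If $X$ is supersingular, Ogus' theorem \cite{Og83} says that an isometry is induced by an automorphism if it preserves the ample cone and the period. The period is a maximal isotropic subspace of the discriminant group tensored with the ground field, so a stable isometry preserves it. For $\sigma=1$ it is one of two isotropic lines, and isometries of determinant $1$ preserve both.
\end{proof}

\section{Preliminaries on Salem numbers and trace forms}\label{sec:salem}

Let $d\ge2$. A Salem number of degree $2d$ is a real algebraic integer $\lambda>1$ whose other conjugates are $\lambda^{-1}$ and $2d-2$ numbers of absolute value $1$. We write its minimal polynomial as
\[
P(t)=t^dR(t+t^{-1}-2).
\]
Then $R\in\Z[x]$ is monic of degree $d$, with $R(0)=P(1)$ and $R(-4)=(-1)^dP(-1)$. It has $d-1$ roots $u_1,\dots,u_{d-1}$ in $(-4,0)$ and one positive root
\[
u=\lambda+\lambda^{-1}-2,\qquad u<\lambda<u+2 .
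\]
Let $C_d\subset(-4,0)$ be the finite set of numbers $\zeta+\zeta^{-1}-2$, where $\zeta\ne\pm1$ is a root of unity of degree at most $2d$. Suppose that a monic polynomial in $\Z[x]$ of degree $d$ has one positive root and $d-1$ roots in $(-4,0)\setminus C_d$. Then, by Kronecker's theorem, it comes from a Salem number of degree $2d$.

\begin{proposition}\label{prop:lower}
Let $L$ be an even hyperbolic lattice of rank $2d\ge6$, and put $\Lambda=4^{1-d}|\det L|$. Let $g$ be an isometry of $L$ whose characteristic polynomial is the minimal polynomial of a Salem number $\lambda$. If $g$ is stable, then $\lambda>\Lambda$. If $g$ acts on $A_L$ by $\pm1$, then, for fixed $d$ and $\Lambda\to\infty$,
\[
\lambda\ge\Lambda+\Big(\frac{d-1}4-o(1)\Big)\Lambda^{\frac{d-2}{d-1}} .
\]
\end{proposition}

\begin{proof}
If $g$ acts by $\pm1$, then $(g\mp1)L^*\subset L$, so $\det L$ divides $P(\pm1)\ne0$. For the sign $+$, put $w_i=u_i+4\in(0,4)$. Then
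\[
u\prod(4-w_i)\ge|\det L|,\qquad (u+4)\prod w_i=|P(-1)|\ge1 .
\]
In particular $\lambda>u>\Lambda$. For the sign $-$, the same inequalities hold with $w_i=-u_i$ and with $u$ and $u+4$ exchanged. In both cases, the inequality between the arithmetic and geometric means gives
\[
u+4\ge\Lambda\Big(1+\frac14\sum w_i\Big)\ge\Lambda\Big(1+\frac{d-1}4\,(u+4)^{-\frac1{d-1}}\Big).
\]
The assertion follows.
\end{proof}

Put $K=\Q(\lambda)$ and $F=\Q(u)$, and let $x\mapsto\bar x$ be the conjugation of $K/F$. The field $F$ is totally real. One of its real places splits in $K$, and the other $d-1$ become complex. Since $K=F(\sqrt{u(u+4)})$ is generated by a root of $t^2-(u+2)t+1$, a prime of $F$ that ramifies in $K$ divides $u(u+4)$. We write $\fd$ for the different of $F$, and $\N$ for the absolute norm of ideals of $F$.

Let $\sO\subset K$ be an $\sO_F$-order containing $\lambda$, with relative discriminant $\fD$. Let $I$ be an invertible fractional $\sO$-ideal, and let $a\in F^\times$ be such that
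\[
\fa=a\,\N_{K/F}(I)\,\fd
\]
is an integral ideal. We write $(I,a)$ for the group $I$ with the form $\Tr_{K/\Q}(ax\bar y)$. This is an even lattice, and multiplication by $\lambda$ is an isometry of it with characteristic polynomial $P$. Locally $\sO=\sO_F[\omega]$, and the dual lattice is $(\omega-\bar\omega)^{-1}\fa^{-1}I$. Hence
\begin{equation}\label{eq:det}
|\det(I,a)|=(\N\fa)^2\,\N\fD .
\end{equation}
The split real place contributes a plane of signature $(1,1)$. Each other real place contributes a definite plane, whose sign is that of $a$.

\begin{definition}
Let $\fl$ be a prime of $F$ over $\ell$. A \emph{block} at $\fl$ is an even $\Z_\ell$-lattice $(\sO_\fl,a_\fl)$, with the trace form as above. Here $\sO_\fl\subset K\otimes_FF_\fl$ is an $\sO_{F,\fl}$-order containing $\lambda$, and $0\ne a_\fl\in\fd_\fl^{-1}$.

Let $L$ be an even lattice. We say that $\lambda$ is \emph{adapted} to $L$ if we are given blocks at the primes of a finite set $\Sigma$, containing all primes ramified in $K$, such that the orthogonal sum of their discriminant forms is isomorphic to $A_L$. We say that $\lambda$ is \emph{stably adapted} if, in addition, it acts trivially on this sum.
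\end{definition}

\begin{lemma}\label{lem:global}
Let $L$ be an even hyperbolic lattice of rank $2d$ with $l(L)\le2d-2$, and let $\lambda$ be a Salem number of degree $2d$ adapted to $L$. Then $L$ is isometric to a lattice $(I,a)$ whose completions are the given blocks at $\Sigma$ and are unimodular elsewhere.
\end{lemma}

\begin{proof}
For $\fl\notin\Sigma$, let $\sO_\fl$ be the maximal order and let $a_\fl$ generate $\fd_\fl^{-1}$. This block is unimodular. Put $a_v=-1$ at the real places. By class field theory, some $a\in F^\times$ agrees with every $a_v$ modulo local norms if and only if the product of the norm residue symbols of the $a_v$ is $1$. If the product is $-1$, we change the sign of $a_v$ at one non-split real place. In either case we obtain such an $a$.

Write $a_\fl=a\,j_\fl\bar j_\fl$, with $j_\fl$ a unit for almost all $\fl$. Let $\sO$ and $I$ have the completions $\sO_\fl$ and $j_\fl\sO_\fl$. The lattice $(I,a)$ has the discriminant form of $L$. Its signature is $(1,2d-1)$, or $(3,2d-3)$ if a sign was changed. The second case contradicts (L1), and (L2) finishes the proof.
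\end{proof}

\section{Two results from number theory}

Theorem~\ref{thm:chamber} says that an adapted Salem number of moderate size acts on $L$ so as to preserve a chamber. Theorem~\ref{thm:poly} produces adapted Salem numbers that are nearly as small as Proposition~\ref{prop:lower} allows. In this section $L$ is an even hyperbolic lattice of rank $2d$, and $D=|\det L|$. Implied constants may depend on $d$, and on $\epsilon$ where it appears.

\begin{theorem}\label{thm:chamber}
Assume that $d\ge2$, that $l(L)\le2d-2$, and that $D$ is large in terms of $d$. Let $\lambda\le D$ be a Salem number of degree $2d$ adapted to $L$. Then $L$ has an isometry with characteristic polynomial $P$ that preserves a chamber, and acts on $A_L$ as $\lambda$ does on the discriminant groups of the blocks.
\end{theorem}

We need two counting lemmas. Let $D_F$ and $D_K$ be the absolute values of the discriminants of $F$ and $K$.

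\begin{lemma}\label{lem:trace}
Let $\fb$ be a non-zero integral ideal of $F$. The number of totally positive elements of $\fb\fd^{-1}$ of trace $1$ is $\ll D_F^{1/2}(\N\fb)^{-1/d}$.
\end{lemma}

\begin{proof}
These elements lie in the unit ball of $F\otimes\R=\R^d$. Let $m_1\le\dots\le m_d$ be the successive minima of $\fb\fd^{-1}$, so that $\prod m_i\asymp D_F^{-1/2}\N\fb$. The dual lattice is $\fb^{-1}$. Its non-zero elements have norm at least $1/\N\fb$ in absolute value, hence length $\gg(\N\fb)^{-1/d}$. By transference, $m_d\ll(\N\fb)^{1/d}$.

If $m_1>1$, there is nothing to count. Otherwise at most $d-1$ minima exceed $1$, and the number of lattice points in the ball is
\[
\ll\prod_{m_i\le1}m_i^{-1}\ll\frac{D_F^{1/2}}{\N\fb}\prod_{m_i>1}m_i\ll D_F^{1/2}(\N\fb)^{-1/d}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ideals}
The number of invertible ideals $J\subset\sO$ with $\N_{K/F}(J)=\fn$ is $\ll(\N\fn)^\epsilon\,\N\fg$, where $\fg$ is the integral ideal of greatest norm whose square divides both $\fn$ and $\fD$.
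\end{lemma}

\begin{proof}
Work at a prime $\fl$, where $\sO=\sO_F[\omega]$, and put $e=v_\fl(\fD)/2$. An ideal is a power of $\fl$ times an ideal with cyclic quotient $\sO_F/\fl^n$. The latter is determined by a root $x$ modulo $\fl^n$ of the quadratic polynomial of $\omega$.

The two roots of this polynomial differ by an element of valuation $e$. If $n\le2e$, then $x$ agrees with both up to valuation $n/2$. If $n>2e$, it agrees with one of them up to valuation $n-e$. So there are at most $2(\N\fl)^{\lfloor\min(n/2,e)\rfloor}$ choices for $x$. Sum over $n\le v_\fl(\fn)$, multiply over $\fl\mid\fn$, and apply the divisor bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chamber}]
Write $L\simeq(I,a)$ by Lemma~\ref{lem:global}. Since $\lambda\le D$, both $D_K$ and $D_F$ are at most $D^{O(1)}$.

\smallskip
\emph{Step 1: many ideal classes give the lattice $L$.}
Let $G$ be the group of pairs $(J,b)$, where $J$ is an invertible fractional $\sO$-ideal, $b\in F$ is totally positive, and $b\N_{K/F}(J)=\sO_F$. If $j$ generates $J$ at $\fl$, then $bj\bar j$ is a unit, well defined modulo norms from $\sO_\fl^\times$. Let $G_0$ be the subgroup on which this unit is such a norm for every $\fl$. The condition is empty for $\fl\nmid\fD$, and squares are norms. Hence $[G:G_0]\ll D^\epsilon$.

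For $(J,b)\in G_0$ we can choose $j$ with $bj\bar j=1$ at each prime. Multiplication by $j$ is then a local isometry from $(I,a)$ to $(IJ,ab)$ commuting with $\lambda$. By (L2), $(IJ,ab)\simeq L$, and the action of $\lambda$ on the discriminant group is unchanged.

The image of $G$ in $\Pic\sO$ is the kernel of the norm map to the narrow class group of $F$. It has at least $2^{-d}|\Pic\sO|/h_F$ elements. Write $\sO=\sO_F+\ff\sO_K$, and let $\chi$ be the character of $K/F$. Then
\[
|\Pic\sO|=\frac{h_K\,\N\ff}{[\sO_K^\times:\sO^\times]}\prod_{\fl\mid\ff}\Big(1-\frac{\chi(\fl)}{\N\fl}\Big),
\qquad D_K(\N\ff)^2=D_F^2\,\N\fD .
\]
The unit rank of $K$ is $d$. So $\sO_F^\times$ and $\lambda$ generate a subgroup of finite index in $\sO^\times$, and the regulators satisfy
\[
[\sO_K^\times:\sO^\times]\,{\rm Reg}_K\ll{\rm Reg}_F\log\lambda .
\]
The Brauer-Siegel theorem for fields of fixed degree (\cite[Ch.~XVI]{La94}) gives $h_K{\rm Reg}_K\gg D_K^{1/2-\epsilon}$ and $h_F{\rm Reg}_F\ll D_F^{1/2+\epsilon}$. Consequently, the number of classes in $\Pic\sO$ of the ideals $IJ$ with $(J,b)\in G_0$ is
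\begin{equation}\label{eq:many}
\gg D^{-\epsilon}D_F^{1/2}(\N\fD)^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: few classes are obstructed.}
Let $(I',a')$ be one of these lattices, and suppose that $\lambda$ preserves no chamber of it. Let $x_+$ and $x_-$ be eigenvectors for $\lambda$ and $\lambda^{-1}$ with $(x_+,x_-)>0$. The set $\R_{>0}x_++\R_{>0}x_-$ is connected and invariant, and consists of vectors of positive square. It cannot lie in a chamber, so one of its points is orthogonal to a root $r$.

The projection of $r$ to the plane $\langle x_+,x_-\rangle$ then has square $\le0$. So do its projections to the other $d-1$ planes, which are negative definite. Therefore the non-zero element
\[
\xi=-a'r\bar r\in\fa\fd^{-1}
\]
is totally positive. Its trace is $1$, because $(r,r)=-2$. The ideal $rI'^{-1}\subset\sO$ has relative norm $\fn=\xi\fd\fa^{-1}$, with $\N\fn\le D_F$, and it determines the class of $I'$.

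If $\fg^2\mid\fn$, then $\xi\in\fa\fg^2\fd^{-1}$. By Lemmas~\ref{lem:trace} and~\ref{lem:ideals}, the number of classes arising in this way is
\[
\ll D^{\epsilon}\sum_{\fg^2\mid\fD}\N\fg\cdot D_F^{1/2}\,\N(\fa\fg^2)^{-1/d}
\ll D^{2\epsilon}D_F^{1/2}(\N\fD)^{1/2}\,(\N\fa\,\N\fD)^{-1/d}.
\]
By \eqref{eq:det}, the last factor is at most $D^{-1/(2d)}$. For $\epsilon=1/(8d)$ and large $D$, this count is smaller than \eqref{eq:many}. Thus $\lambda$ preserves a chamber of one of the lattices $(IJ,ab)$.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $d\ge3$ and $\epsilon>0$. If $l(L)\le2d-4$ and $D$ is large in terms of $d$ and $\epsilon$, then there is a Salem number $\lambda<(1+\epsilon)4^{1-d}D$ of degree $2d$ stably adapted to $L$.
\end{theorem}

The blocks will have rank $2$. Let $B$ be an even $\Z_\ell$-lattice of rank $2$, and assume that $\delta=-\det B$ is divisible by $\ell$. Call $z\in\Z_\ell$ \emph{suitable} for $B$ if $z=\delta/\kappa$, where $\kappa$ is a unit and $\delta+4\kappa=s^2$ for some non-zero $s\in\Z_\ell$.

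For odd $\ell$, the suitable elements are the products of $\delta$ with squares of units. For $\ell=2$ we have $4\mid\delta$, and one of the values $s=2,4$ makes $\kappa=(s^2-\delta)/4$ a unit. For this $\kappa$, the whole coset $(\delta/\kappa)(1+32\Z_2)$ is suitable, with $v_2(s)\le2$. We only use elements of this coset.

\begin{lemma}\label{lem:binary}
Suppose that $R$ has a root $z\in\Z_\ell$ suitable for $B$. Then $B$ is isometric to a block at the corresponding prime of $F$, and $\lambda$ acts trivially on its discriminant group.
\end{lemma}

\begin{proof}
A primitive binary quadratic form over $\Z_\ell$ represents a unit. Hence the form $(x,x)/2$ on $B$ is a multiple of the norm form of an order $\sO_B\subset\Q_\ell[x]/(x^2-\delta)$. The dual lattice is $(\sqrt\delta)^{-1}\sO_B$. The element $\beta=(s+\sqrt\delta)/2$ lies in $\sO_B$, and it is a unit since its norm is $\kappa$. The quotient $\beta/\bar\beta$ has norm $1$ and trace $z+2$, so we may identify it with $\lambda$. Then $\lambda-1=\sqrt\delta/\bar\beta$ maps the dual lattice into $\sO_B$.
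\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We look for a polynomial $R$ with
\begin{equation}\label{eq:values}
R(0)=-D,\qquad R(-4)=(-1)^dy^2,
\end{equation}
where $y=1$ if $D$ is odd, and $y$ is a bounded power of $2$ otherwise. Over $\Z$ or $\Z_\ell$, a monic polynomial of any degree $\ge2$ can take any two values at $0$ and $-4$ whose difference is divisible by $4$. We also recall that an even unimodular $\Z_2$-lattice has even rank $2n$ and determinant $\equiv(-1)^n\pmod4$. In particular, if $D$ is even, then $4\mid D$.

\smallskip
\emph{Step 1: local polynomials.}
Let $\ell^2\mid D$. By the Jordan decomposition,
\[
L\otimes\Z_\ell=L_0\oplus B_1\oplus\dots\oplus B_k,\qquad k\le d-2 .
\]
Here $L_0$ is unimodular, each $B_i$ has rank $2$ and determinant $-\delta_i$ divisible by $\ell$, and at most one $B_i$ has a unimodular summand. Put $v_i=v_\ell(\delta_i)$ and $m=v_\ell(D)=\sum v_i$. Number the summands so that $v_1$ is the largest. Then $v_1\ge\max(2,m/d)$.

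Choose $z_i=\ell^{v_i}\theta_i=\delta_i/\kappa_i$ suitable for $B_i$. We can make the units $\theta_i$ distinct modulo $\ell$ if $\ell>2d$, and distinct modulo a bounded power of $\ell$ otherwise. When $\ell=2$, we define $y=2^{\sum v_2(s_i)}$, where $s_i^2=\delta_i+4\kappa_i$.

We claim that there is a monic $R_0\in\Z_\ell[x]$ of degree $d-k\ge2$ such that
\[
R_\ell=R_0\prod_i(x-z_i)
\]
satisfies \eqref{eq:values}. The required values of $R_0$ at $0$ and $-4$ are units, and this suffices for odd $\ell$. For $\ell=2$, note that $z_i+4=s_i^2/\kappa_i$. Up to squares of units, the two values are therefore $\det L_0\prod\kappa_i$ and $(-1)^{d-k}\prod\kappa_i$. They are congruent modulo $4$, which proves the claim.

\smallskip
\emph{Step 2: the precision needed.}
Suppose that a monic $R$ of degree $d$ satisfies
\begin{equation}\label{eq:close}
R-R_\ell\in\ell^{\,m-v_1+c}\,x\,\Z_\ell[x].
\end{equation}
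Fix $i$ and put $n=\sum_j\min(v_i,v_j)\le m-v_1+v_i$. The polynomial $\ell^{-n}R_\ell(\ell^{v_i}x)$ has integral coefficients and vanishes at $\theta_i$. Its derivative there has bounded valuation, and is a unit if $\ell>2d$. Replacing $R_\ell$ by $R$ changes this polynomial by a multiple of $\ell^c$.

Take $c=1$ if $\ell>2d$, and $c$ large in terms of $d$ otherwise. By Hensel's lemma, $R$ has distinct roots in $\Z_\ell$ that are suitable for $B_1,\dots,B_k$. Their valuations add up to $m=v_\ell(R(0))$, so the other roots are units.

If $v_\ell(D)=1$, then $\ell$ is odd, and we only require $\ell\nmid R'(0)$. Then $R$ has one root $z\in\Z_\ell$ of valuation $1$, and its other roots are units. Write $L\otimes\Z_\ell$ as the sum of a unimodular lattice and a lattice $\langle\gamma\rangle$ of rank $1$. The lattice $\langle\gamma\rangle\oplus\langle-z/\gamma\rangle$ has the same discriminant form, and $z$ is suitable for it.

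\smallskip
\emph{Step 3: approximation.}
The two values in \eqref{eq:values} are congruent modulo $4$. Let $h\in\Z[x]$ be the linear polynomial taking them. The monic polynomials of degree $d$ satisfying \eqref{eq:values} are
\[
R=h(x)+x(x+4)\big(x^{d-2}+q(x)\big),\qquad\deg q\le d-3 .
\]
The conditions \eqref{eq:close} hold as soon as $q$ lies in a certain class modulo
\[
M=\prod_{\ell^2\mid D}\ell^{\,m-v_1+c}\ll\prod_{\ell^2\mid D}\ell^{\,m(1-1/(2d))}.
\]
Let $D_1$ be the product of the primes with $v_\ell(D)=1$. We also need $R'(0)=h'(0)+4q(0)$ to be prime to $D_1$. By inclusion and exclusion, this holds for one of any $O(D_1^{1/2})$ consecutive values of $q(0)$ in its class modulo $M$. So every real polynomial of degree $\le d-3$ lies within distance $O(MD_1^{1/2})=o(D)$ of a polynomial $q\in\Z[x]$ meeting all the conditions.

Fix a small $\eta>0$ and points $-4=x_1<x_2<\dots<x_{d-1}<-4+\eta$. The polynomial $Q=-\prod(1-x/x_i)$ takes the values $-1$ and $0$ at $0$ and $-4$. We can therefore choose $q$ so that $R/D\to Q$ as $D\to\infty$. Then $R$ has real roots $u_i\to x_i$. Since $R(0)=-D$, its last root is $u=D/\prod|u_i|$. The sign of $R(-4)$ shows that $u_1>-4$.

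If $\eta$ is small, no $u_i$ lies in $C_d$. So $R$ comes from a Salem number of degree $2d$, and
\[
\lambda<(4-\eta)^{1-d}D+2<(1+\epsilon)4^{1-d}D .
\]
Let $\Sigma$ be the set of primes of $F$ dividing $u$. A prime dividing $u+4$ lies over $2$ by \eqref{eq:values}, so it divides $u$ as well. Thus $\Sigma$ contains the ramified primes. By Step 2 and Lemma~\ref{lem:binary}, $\lambda$ is stably adapted to $L$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

We begin with the existence statement. By the results quoted in the introduction (see \cite[Thm.~1.2 and Remark~1.3]{Br18}), only $(p,\sigma)=(2,10)$ has to be considered.

\begin{lemma}\label{lem:two}
A supersingular K3 surface $X$ with $p=2$ and $\sigma\ge5$ has an automorphism of Salem degree $22$.
\end{lemma}

\begin{proof}
Embed $\NS(X)$ in $N=N_{2,5}$. There is an even positive definite $2$-modular lattice $W$ of rank $20$ and minimum $4$ (\cite{BV01}). Here $2$-modular means that $W\simeq W^*(2)$. The sum $W'$ of $D_4$ and the Barnes-Wall lattice of rank $16$ is also even and $2$-modular, and its vectors of square $2$ span a sublattice of rank $4$. By Section~\ref{ss:k3},
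\[
N\simeq U\oplus W(-1)\simeq U\oplus W'(-1),
\]
where $U$ is the hyperbolic plane. Take a primitive isotropic vector in each copy of $U$.

The ample cone of $X$ contains a chamber of $N$. Using $-1$ and reflections in roots of $N$, we move each of the two vectors into the closure of this chamber. Their primitive multiples $e,e'\in\NS(X)$ are nef, so they are the fiber classes of genus one fibrations (\cite{RS81}). They are not proportional, because $W\not\simeq W'$. The first fibration has only irreducible fibers. The fiber components of the second span a sublattice of rank at most $5$.

Let $C$ be the generic fiber of one of these fibrations, and let $e_0\in\{e,e'\}$ be its class. The group $\Pic C$ is the quotient of $\NS(X)$ by the fiber components, so its degree $0$ part has positive rank. Hence $C$ is smooth, since the Jacobian of a cuspidal curve is killed by $p$. For $v\in e_0^\perp$, translation by $v|_C$ is an automorphism of $C$. It extends to the minimal surface $X$, fixes $e_0$, and acts on $\NS(X)$ modulo fiber components by $x\mapsto x+(x,e_0)v$.

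For $e_0=e$, these translations give a Zariski dense subgroup of the unipotent radical $V_e$ of the stabilizer of the line $\Q e$ in ${\rm SO}(\NS(X)_\Q)$. For $e_0=e'$, one of them induces an isometry $g$ of infinite order. It does not fix $e$, because it would then fix the vector $e+e'$ of positive square. So $V_e$ and $V_{ge}$ are opposite unipotent radicals, and they generate the algebraic group ${\rm SO}$.

Therefore the automorphisms of determinant $1$ act irreducibly on $\NS(X)_\R$. By \cite[Thm.~4.1]{EOY16}, a subgroup of ${\rm SO}$ of a hyperbolic lattice of even rank, which preserves the positive cone and acts irreducibly, contains an element whose characteristic polynomial is a Salem polynomial. This proves the lemma.
\end{proof}

For the lattices $N_{p,\sigma}$ we need a more precise version of Theorem~\ref{thm:poly}, which also covers $\sigma=10$.

\begin{lemma}\label{lem:ss}
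For large $p$ there is a Salem number $\lambda$ of degree $22$, stably adapted to $N_{p,\sigma}$, with
\[
2^{20}\lambda\le\begin{cases}
p^{2\sigma}+(10+o(1))\,p^{9\sigma/5}&\text{if }\sigma\le9,\\
p^{20}+O(p^{91/5})&\text{if }\sigma=10.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $\sigma\le9$, put $y=1$. If $\sigma=10$, choose an odd $y\in(p,3p]$ such that $y^2-4^{11}$ is not a square modulo $p$. Put $\eta=(y/p^\sigma)^{1/5}$, which tends to $0$. Consider
\[
R(x)=x^{10}(x+4)-4^{-10}\sum_{j=0}^{10}b_jx^j(x+4)^{10-j},\qquad b_0=p^{2\sigma},\quad b_{10}=y^2 .
\]
Then $R(0)=-p^{2\sigma}$ and $R(-4)=-y^2$. Define integers $b_j^*$ by
\[
(b_0Z-b_{10}Y)(Z-Y)^9=\sum b_j^*Y^jZ^{10-j}.
\]
We impose the following conditions on the integers $b_1,\dots,b_9$:
\begin{itemize}
\item[(a)] $b_j\equiv b_j^*\pmod{4^{10}}$;
\item[(b)] $p^{2\sigma-2j}\mid b_j$ for $j<\sigma$;
\item[(c)] if $\sigma\le9$, then $(-1)^\sigma b_\sigma$ is not a square modulo $p$; if $\sigma=10$, then $y\mid b_9$.
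\end{itemize}
Since $b_0\equiv b_{10}\pmod4$, condition (a) implies that $R\in\Z[x]$.

\smallskip
\emph{The real roots.}
Fix distinct positive numbers $t_1,\dots,t_{10}$ with product $1$, and let $e_j$ be their elementary symmetric functions. We claim that we can take
\[
b_j=(e_j+o(1))\,p^{2\sigma}\eta^j,\qquad\text{where } p^{2\sigma}\eta^j=p^{2\sigma-\sigma j/5}y^{j/5}.
\]
It suffices that the modulus of the conditions on $b_j$ be $o(p^{2\sigma}\eta^j)$. We ignore the factor $4^{10}$. For $\sigma\le9$ the modulus is $p^{2\sigma-2j}$ if $j<\sigma$, and $1$ if $j>\sigma$. For $j=\sigma$ it is $p$, while $2\sigma-\sigma^2/5\ge9/5$. For $\sigma=10$ it is at most $p^{20-2j}$ if $j\le8$, and at most $p^2y$ if $j=9$. The claim holds in all cases.

Substituting $x=-4/(1+\eta t)$ gives, uniformly for bounded $t$,
\[
R(x)=-4^{-10}x^{10}y^2\Big(\prod_i(t_i-t)+o(1)\Big).
\]
So $R$ has ten roots $u_i=-4/(1+(t_i+o(1))\eta)$. They lie in $(-4,0)$ and tend to $-4$, hence avoid $C_{11}$. The last root is
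\[
u=\frac{p^{2\sigma}}{\prod|u_i|}=2^{-20}p^{2\sigma}\Big(1+\big(\textstyle\sum t_i+o(1)\big)\eta\Big).
\]
Thus $R$ comes from a Salem number of degree $22$. As $\sum t_i$ can be taken arbitrarily close to $10$, we get the stated bounds.

\smallskip
\emph{The blocks.}
Write $R=\sum r_jx^j$. By (b), $p^{2\sigma-2j}$ divides $r_j$ for $j<\sigma$. Modulo $p$ we have $r_\sigma\equiv-4^{-\sigma}b_\sigma$ if $\sigma\le9$, and $r_{10}\equiv4^{-10}(4^{11}-y^2)$ if $\sigma=10$. In both cases $(-1)^{\sigma+1}r_\sigma$ is not a square modulo $p$. By the Newton polygon, $R=R_1R_0$ over $\Z_p$, where $R_1$ is monic of degree $\sigma$ with all roots of valuation $2$, and $R_0(0)\equiv r_\sigma\pmod p$.

Let $\Sigma$ be the set of primes of $F$ dividing $u$. They correspond to the irreducible factors of $R_1$. At these primes, $u(u+4)$ is $p^2$ times a unit, so they are unramified in $K$. A prime dividing $u+4$ lies over an odd prime $\ell\mid y$. By (c), $R'(-4)\equiv4^{10}\pmod\ell$. So there is only one such prime over $\ell$, its completion is $\Q_\ell$, and $u+4$ has the even valuation $v_\ell(y^2)$ there. Hence no finite prime of $F$ ramifies in $K$.

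For $\fl\in\Sigma$, take the maximal order and a generator $a_\fl$ of $p\fd_\fl^{-1}$. The sum of these blocks is $M(p)$, where $M$ is a unimodular $\Z_p$-lattice of rank $2\sigma$. Since $(\lambda-1)^2=\lambda u$, the element $\lambda-1$ is divisible by $p$ in these orders. So $\lambda$ acts trivially on the discriminant group $M/pM$.

Let $F_1=\Q_p[x]/(R_1)$. The space $M\otimes\Q_p$ is the trace form of a binary form over $F_1$ with determinant $-u(u+4)$ up to squares, and $u+4$ is a square in $F_1$. Hence, modulo squares,
\[
(-1)^\sigma\det M\equiv\N_{F_1/\Q_p}(u)=(-1)^\sigma R_1(0)=(-1)^{\sigma+1}p^{2\sigma}/R_0(0).
\]
This is not a square. So the discriminant form is the non-split one, which is that of $N_{p,\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{Br18} and Lemma~\ref{lem:two}, $X$ has an automorphism of Salem degree $22$. Some power of it is stable, and powers of a Salem number have the same degree. Proposition~\ref{prop:lower}, with $\Lambda=2^{-20}p^{2\sigma}$, completes the proof of (1).

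Since $\frac52\Lambda^{9/10}=10\cdot2^{-20}p^{9\sigma/5}$, the same proposition gives the lower bound in (2). For the upper bound, take $\lambda$ as in Lemma~\ref{lem:ss}. For large $p$ we have $\lambda\le p^{2\sigma}$, and $l(N_{p,\sigma})\le20$. By Theorem~\ref{thm:chamber} and Proposition~\ref{prop:torelli}(1), $\lambda=\lambda(f)$ for a stable automorphism $f$ of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $X$ is supersingular, then $p\ge D^{1/20}$ is large, and Theorem~\ref{thm:main} applies. If $X$ is not supersingular and $2d\ge14$, Proposition~\ref{prop:torelli}(3) gives $l(\NS(X))\le22-2d\le2d-4$. So we may assume that $l(\NS(X))\le2d-4$. As $D>1$, this forces $3\le d\le11$. We may also assume that $\epsilon<1$. Theorems~\ref{thm:poly} and~\ref{thm:chamber} and Proposition~\ref{prop:torelli}(1) give the automorphism and the upper bound. The lower bound is Proposition~\ref{prop:lower}.
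\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Xp}]
Let $p$ be large. There are $(p-1)/2$ elements $\alpha\in\F_p$ for which $\alpha(\alpha+4)$ is not a square. If $c>0$ is a small constant, the non-zero integer polynomials of degree $\le8$ and height $\le cp^{1/9}$ have fewer roots than this in $\F_p$ altogether. Choose such an $\alpha$ that is not one of these roots. The lattice of integer polynomials of degree $\le8$ vanishing at $\alpha$ has index $p$ and minimum $\gg p^{1/9}$. It therefore has a basis of height $O(p^{1/9})$. Some element of this basis has non-zero derivative at $\alpha$.

Fix $Q\in\R[x]$ of degree $8$ with negative leading coefficient and eight distinct roots in $(-4,0)\setminus C_{11}$, and let $H$ be a large constant. There is $q\in\Z[x]$ of degree $\le8$, within distance $O(p^{1/9})$ of $Hp^{1/9}Q$, such that
\[
R=x(x+4)\big(x^9+q(x)\big)-1
\]
has $\alpha$ as a simple root modulo $p$. The implied constant does not depend on $H$. So $R$ has ten real roots close to those of $x(x+4)Q$, and one large positive root of size $O(p^{1/9})$. The signs of $R(0)=R(-4)=-1$ place the first ten roots in $(-4,0)$, and they avoid $C_{11}$. We obtain a Salem number $\lambda=O(p^{1/9})$ of degree $22$, for which no finite prime of $F$ ramifies in $K$.

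The root $\alpha$ defines a prime $\fl$ of $F$ with completion $\Q_p$, which is inert in $K$. Take the block at $\fl$ with the maximal order and $a_\fl=p$. Its discriminant form is the norm form of $\F_{p^2}$, so $\lambda$ is adapted to $N_{p,1}$, and it acts on this form with determinant $1$. Theorem~\ref{thm:chamber} and Proposition~\ref{prop:torelli}(2) show that $\mu(p)\le\lambda$.

Finally, fix $T$. There are only finitely many Salem numbers $\le T$ of degree $22$. For infinitely many $p$, all their minimal polynomials split into linear factors modulo $p$ and do not vanish at $\pm1$. But the discriminant group of $X(p)$ is an anisotropic plane over $\F_p$, so an isometry of it has no eigenvalue in $\F_p\setminus\{\pm1\}$. The characteristic polynomial of an automorphism on this plane divides, modulo $p$, its characteristic polynomial on $\NS(X(p))$. Hence $\mu(p)>T$ for these primes.
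\end{proof}

\end{document}
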